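\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\p}{\mathcal{P}}
\newcommand{\e}{\varepsilon}

\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}

\makeatletter \@addtoreset{equation}{section} \makeatother

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Classification of Universal Tilers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Wang proved that all cross-sections of a convex polyhedron tile the plane
if and only if the polyhedron is a tetrahedron or a pentahedron with two
parallel facets. We give a short self-contained proof.
The angles of a moving cross-section are arguments of rational functions
of one complex variable, and the angle relation required by a tiling forces
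two facets to be parallel. No classification of pentagonal or hexagonal
tilers is used.
\end{abstract}

\noindent\textbf{2010 AMS Classification:} 05B45 52C20

\section{Introduction}

A polygon is called a {\em tiler} if the plane is a union of congruent
copies of it with disjoint interiors; see Gr\"unbaum and
Shephard~\cite{GS87} for background.
Triangles and quadrilaterals always tile, and convex polygons with more than
six sides never do~\cite{Niv78}. The two remaining cases are hard.
The list of convex hexagonal tilers goes back to Reinhardt~\cite{Rei18},
but Zhu, Wang and Yan~\cite{ZWY25} found the earlier proofs incomplete and
gave a full one in 2025. The convex pentagonal tilers were determined by
Rao~\cite{Rao17} through a computer search.

Akiyama~\cite{Aki07} asked which convex polyhedra have only tilers as
developments, and D.~G.~L.~Wang~\cite{Wang11,Wang13} posed the corresponding
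question for plane sections. A {\em cross-section} of a convex
polyhedron~$\p$ is a non-degenerate polygon in which a plane meets~$\p$,
and $\p$ is a {\em universal tiler} if all these polygons are tilers.
As in Wang's work, a {\em triangular prism} means any pentahedron with two
parallel facets, so that frusta of tetrahedra are included.

\begin{thm}[Wang]\label{main}
The universal tilers are exactly the tetrahedra and the triangular prisms.
\end{thm}

The original proof occupies two papers. The first~\cite{Wang11} shows that a
universal tiler has at most five facets, and relies on the classification of
hexagonal tilers. The second~\cite{Wang13} treats pentahedra. It rotates a
carefully chosen pentagonal cross-section up to three times, and then
excludes the possible arrangements of tiles case by case.

Our proof has two ingredients. The first is a count of angles, which gives
one necessary condition on the angles of a tiler and one on its sides.
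The condition on sides takes the place of the classification of hexagons.
The second is a description of the angles of a cross-section by quadratic
polynomials, one for each facet. Non-parallel facets have coprime
polynomials, so the condition on angles cannot survive a generic rotation of
the plane. This step, Lemma~\ref{lem-rotate}, is the main new point, and it
replaces the whole argument of~\cite{Wang13}.
The two cross-sections we use to bound the number of facets, and the idea of
bounding valences by means of them, are taken from~\cite{Wang11}.
Other sources are indicated where they enter. Beyond elementary convexity, we
assume only Euler's formula and the open mapping theorem.

Section~2 contains the facts about plane tilers.
In Section~3 we construct a cross-section near a facet and prove the
rotation lemma. Theorem~\ref{main} is deduced in Section~4.

\section{Preliminary}

We begin with the classical positive result; see~\cite{GS87,Rei18}.

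\begin{lem}\label{lem-tile}
Triangles, convex quadrilaterals, and convex pentagons with two parallel
sides are tilers.
\end{lem}

\pf Choose a side; for the pentagon, choose the side adjacent to both
parallel ones. The polygon and its image under the half-turn about the
midpoint of this side form a parallelogram or a centrally symmetric hexagon,
which tiles the plane by translations. \qed

The necessary conditions come from averaging angles over a large disc.
This method is classical~\cite{Bol63,Niv78}, and we claim no novelty for the
next lemma. Part~(i) appears in Sugimoto~\cite{Sug18} for periodic tilings by
pentagons; compare the density argument in~\cite{Rao17}.
Part~(ii) reflects the known fact that hexagonal tilings contain large
edge-to-edge trivalent patches~\cite{Bol63,ZWY25}. Side lengths at a
trivalent vertex are compared in the same way in~\cite[Section~2.2]{LWWY26}.

For a given polygon, write $x\sim y$ if it has two consecutive sides whose
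lengths are $x$ and~$y$, in either order.

\begin{lem}\label{lem-count}
Let $T$ be a convex tiler with $n\ge5$ sides.
\begin{itemize}
\item[\rm(i)] Some three angles of $T$, not necessarily distinct,
have sum~$2\pi$.
\item[\rm(ii)] If $n\ge6$ and $x\sim y$, then $x\sim z$ and $y\sim z$
for some~$z$.
\end{itemize}
\end{lem}

\pf Fix a tiling by copies of~$T$, not necessarily edge-to-edge, and let $D$
be the diameter of~$T$. A {\em node} is a vertex of some tile, and its
{\em corners} are the angles of the tiles having it as a vertex.
If a node lies inside a side of a tile, it has at least two corners, with
sum~$\pi$. Otherwise it has at least three, with sum~$2\pi$.
Call a node {\em regular} if it has exactly three corners and their sum
is~$2\pi$. At an irregular node the average corner is at most~$\pi/2$.

Let $\mu=(n-2)\pi/n\ge3\pi/5$ be the average angle of~$T$.
Give a corner of size~$\alpha$ the weight $\mu-\alpha$, and give a node the
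total weight of its corners. An irregular node has weight at least
$2(\mu-\pi/2)\ge\pi/5$. A regular node has weight $3\mu-2\pi$, which is
nonnegative if $n\ge6$.

The corners of one tile have total weight zero. Hence the total weight of the
nodes in a disc of radius~$R$ comes only from the tiles with vertices both
inside and outside the disc. These tiles lie in an annulus of area $O(R)$,
so the total weight is $O(R)$. Therefore the following statements cannot both
be true, since together they make the total weight at least a positive
multiple of~$R^2$ for large~$R$:
\begin{itemize}
\item[(a)] no node has negative weight;
\item[(b)] every point of the plane is within distance $2D$ of an irregular
node.
\end{itemize}

If (i) fails, then every node is irregular, and both (a) and (b) hold.

Suppose that (ii) fails for $x\sim y$. Then (a) holds because $n\ge6$.
To obtain~(b), take a tile containing the given point, and let $N$ be its
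vertex between sides of lengths $x$ and~$y$. We may assume that $N$ is
regular. Its three corners are separated by three rays, and each ray carries
two sides starting at~$N$. If the two sides had equal length on every ray,
the three lengths would be $x$, $y$, $z$ with $x\sim z$ and $y\sim z$.
So on some ray one side ends inside the other. That endpoint is an irregular
node within distance $D$ of~$N$, and (b) follows. \qed

\begin{cor}\label{cor}
A convex polygon with at least six sides is not a tiler if
\begin{itemize}
\item[\rm(i)] it has three consecutive sides, each differing in length from
all other sides; or
\item[\rm(ii)] its sides are alternately shorter and longer than some fixed
number.
\end{itemize}
\end{cor}

\pf We show that Lemma~\ref{lem-count}(ii) fails.
In case~(i), let the three lengths be $x,y,x'$ in order. Then $y\sim z$
forces $z\in\{x,x'\}$, and neither $x\sim x$ nor $x\sim x'$ holds.
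In case~(ii), take $x\sim y$ with $x$ short and $y$ long. Then $z$ would have
to be both long and short. \qed

\section{Rotating a cross-section}

A cross-section of~$\p$ is {\em proper} if its plane contains no vertex
of~$\p$. Its vertices then correspond to the edges of~$\p$ crossed by the
plane, and its sides to the facets crossed. We write $d(U)$ for the valence
of a vertex~$U$ of~$\p$, and recall that an edge of~$\p$ with both ends in a
facet is a side of that facet.

Our first cross-section is obtained by tilting the plane of a facet, as
in~\cite{Wang11}.

\begin{lem}\label{lem-facet}
Let $F=VU_1\cdots U_{k-1}$ be a facet of a convex polyhedron~$\p$.
Then $\p$ has a proper cross-section with
\[
n=k+1+\sum_{j=1}^{k-1}\bigl(d(U_j)-3\bigr)
\]
sides, which is not a tiler if $n\ge6$.
\end{lem}

\pf Choose $X$ inside the edge $VU_1$ and $Y$ inside the edge $VU_{k-1}$ so
that the lengths $U_1X$, $XY$, $YU_{k-1}$ are distinct, and none of them is
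the distance between two vertices of~$F$. This is possible: once $X$ is fixed
with $U_1X$ not such a distance, only finitely many positions of~$Y$ are
excluded.

Take coordinates in which $\p$ lies in $x_3\ge0$, the facet $F$ lies in
$x_3=0$, the line $XY$ is $x_1=x_3=0$, and $x_1<0$ at~$V$.
For small $\e>0$, the function $x_3-\e x_1$ is negative at
$U_1,\ldots,U_{k-1}$ and positive at all other vertices of~$\p$.
So the plane $x_3=\e x_1$ gives a proper cross-section. Its vertices are $X$,
$Y$, and one point on each of the $d(U_j)-2$ edges leaving $F$ at~$U_j$, for
each~$j$. Their number is~$n$.

As $\e\to0$, the points on the edges leaving $F$ at $U_j$ tend to~$U_j$.
One side of the cross-section is~$XY$. The other side at~$X$ lies in a facet
that meets $F$ only in $VU_1$, so its length tends to $U_1X$. Likewise, the
length of the other side at~$Y$ tends to $YU_{k-1}$. The length of every
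remaining side tends to zero or to a distance between two vertices of~$F$.
Thus Corollary~\ref{cor}(i) applies when $n\ge6$ and $\e$ is small. \qed

We next let the plane rotate freely. Recording an orthogonal projection by a
complex vector whose coordinates have squares summing to zero is the idea of
Gauss's theorem of axonometry; see Eastwood and Penrose~\cite{EP00}.
We parametrize such vectors as in the Weierstrass representation of minimal
surfaces.

\begin{lem}\label{lem-rotate}
If a universal tiler has a proper cross-section with $n\ge5$ sides, then it
has two parallel facets.
\end{lem}

\pf Suppose that no two facets are parallel. Choose Cartesian coordinates in
which the plane of the cross-section is $x_3=0$. For $w\in\mathbb{C}$, define
$u,v\in\mathbb{R}^3$ by
\[
u+iv=\bigl(1-w^2,\ i(1+w^2),\ 2w\bigr).
\]
The right-hand side is nonzero, and the squares of its coordinates have sum
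zero. Hence $u$ and $v$ are orthogonal and have the same nonzero length.
Let $H_w$ be the plane they span, and identify it with~$\mathbb{C}$ by the
similarity $\xi\mapsto\xi\cdot u+i\,\xi\cdot v$. Note that $H_0$ is the plane
$x_3=0$.

For $w$ in a small open disc $\Delta$ about~$0$, the plane $H_w$ separates
the vertices of the polyhedron just as $H_0$ does. Its cross-section $T_w$ is
therefore an $n$-gon whose sides lie in fixed facets $F_1,\ldots,F_n$, in
counter-clockwise order. Indices are read modulo~$n$.
Let $\nu_j=(a_j,b_j,c_j)$ be an outward normal of~$F_j$. Its orthogonal
projection to~$H_w$ is the complex number
\[
q_j(w)=a_j(1-w^2)+ib_j(1+w^2)+2c_jw .
\]
This polynomial has degree two, since $F_j$ is not parallel to~$H_0$.
It vanishes at $w\in\mathbb{C}$ exactly when $F_j$ is parallel to~$H_w$.
So no $q_j$ has a root in~$\Delta$, and no two of them have a common root
in~$\mathbb{C}$.

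For $w\in\Delta$, the number $q_j(w)$ is an outward normal to the $j$th side
of~$T_w$. Hence the exterior angle between sides $j$ and $j+1$ is an argument
of $q_{j+1}(w)/q_j(w)$. Since $T_w$ is a tiler, Lemma~\ref{lem-count}(i)
gives three exterior angles, not necessarily distinct, with sum~$\pi$.
Thus, for every $w\in\Delta$, one of the finitely many rational functions
\[
g_{rst}=\frac{q_{r+1}\,q_{s+1}\,q_{t+1}}{q_r\,q_s\,q_t}
\qquad(1\le r,s,t\le n)
\]
takes a real value at~$w$.

None of these functions is constant. Indeed, as $n>3$, the set $\{r,s,t\}$ is
not closed under adding~$1$, so some factor of the numerator is coprime to
the denominator. By the open mapping theorem, each set
$\{w\in\Delta\colon g_{rst}(w)\in\mathbb{R}\}$ has empty interior, and it is
closed in~$\Delta$. Finitely many such sets cannot cover~$\Delta$,
a contradiction. \qed

\section{The main result}

We first bound the number of facets, using the two cross-sections
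of~\cite{Wang11} together with Corollary~\ref{cor}.

\begin{thm}\label{thm-five}
A universal tiler $\p$ has at most five facets.
\end{thm}

\pf By Lemma~\ref{lem-facet}, for every $k$-gonal facet $F$ and every vertex
$V$ of~$F$,
\begin{equation}\label{ineq}
k+\sum_{U\ne V}\bigl(d(U)-3\bigr)\le4,
\end{equation}
where $U$ runs over the other vertices of~$F$. In particular, $k\le4$.

Suppose that some vertex $U$ has valence at least~$4$. Applying \eqref{ineq}
to the facets at~$U$, with each choice of $V\ne U$, shows that $d(U)=4$, that
these facets are triangles, and that their other vertices have valence~$3$.
So each neighbor of~$U$ is joined only to $U$ and to two other neighbors
of~$U$. The graph of~$\p$ is connected, so $\p$ is a pyramid over a
quadrilateral and has five facets.

Now let all valences be~$3$. If $\p$ has $e$ edges and $f$ facets, of which
$f_3$ are triangles, then Euler's formula gives $e=3f-6$, while $2e=4f-f_3$.
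Hence $2f=12-f_3$, and it suffices to show that $f_3>0$.

Assume that no facet is a triangle. Take a vertex $O$ with neighbors
$A_1,A_2,A_3$, and use affine coordinates with origin~$O$ and unit
points~$A_j$. Then $\p$ lies in the nonnegative octant and contains the
tetrahedron $OA_1A_2A_3$, so all its other vertices satisfy $x_1+x_2+x_3>1$.
For small $\e>0$, the plane $x_1+x_2+x_3=1+\e$ therefore separates
$O,A_1,A_2,A_3$ from the other vertices. No two of the $A_j$ are adjacent,
as they would form a triangular facet with~$O$. So the plane crosses exactly
six edges, two at each~$A_j$, and the cross-section is a hexagon.

The two crossed edges at $A_j$ lie in a common facet. They give a side of the
hexagon, both of whose ends tend to $A_j$ as $\e\to0$. These three short
sides are disjoint, so they alternate with the other three, whose lengths
tend to $A_1A_2$, $A_2A_3$ and $A_3A_1$. By Corollary~\ref{cor}(ii), the
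hexagon is not a tiler for small~$\e$, a contradiction. \qed

\noindent{\it Proof of Theorem~\ref{main}.}
Let $\p$ be a universal tiler other than a tetrahedron.
By Theorem~\ref{thm-five}, it is a pentahedron. Its five facets cannot all be
triangles, since then twice the number of edges would be~$15$.
Applying Lemma~\ref{lem-facet} to a facet with $k\ge4$ gives a proper
cross-section with at least five sides. By Lemma~\ref{lem-rotate}, $\p$ has
two parallel facets, that is, $\p$ is a triangular prism.

Conversely, a cross-section of a polyhedron with $f$ facets is an
intersection of at most $f$ half-planes, each coming from a different facet.
So a cross-section of a tetrahedron or a triangular prism has at most five
sides. If it has five, then the polyhedron is a prism and every facet
contributes a side, so two sides are parallel.
In all cases the cross-section is a tiler by Lemma~\ref{lem-tile}. \qed

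\end{document}
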